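\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\fsl{\mathfrak{sl}_{m+1}}
\def\a{\alpha}
\def\b{\beta}
\def\c{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\bx{\bar x}
\def\half{\tfrac12}
\begin{document}
\title[Rulings and third-order rigidity]{The two rulings of the adjoint variety of
$\mathrm{SL}_{m+1}\C$ make it rigid to order three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I give a short, elementary proof of Robles's theorem that the adjoint variety of
$\mathrm{SL}_{m+1}\C$, $m>1$, is rigid to order three.
\end{abstract}
\maketitle

This note contains a new proof of Theorem \ref{thm:main} (page
\pageref{thm:main}), which is due to Robles \cite{R06}. Informally, the theorem
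says that if three derivatives at a $3$-general point fail to distinguish a variety
$Y^{2m-1}\subset\P^{m^2+2m-1}$, $m>1$, from the adjoint variety of
$\mathrm{SL}_{m+1}\C$, then the two are projectively equivalent.

The earlier proofs either calculate the Fubini forms through order nine, or pass to
Lie algebra cohomology and apply Kostant's theorem; both routes need a separate
argument for $m=2$. The proof given here uses calculus, a dimension count and the
factorization of a polynomial. No Fubini form beyond $F_3$ enters, and all $m\ge2$
are treated at once.

The method is projection. The third-order data provide $Y$ with two rulings by
linear spaces. A dimension count along one of these spaces produces $m+1$ linear
forms, and the resulting projection to $\P^m$ contracts the first ruling and takes
the second to hyperplanes. The hyperplane sections of $Y$ then become the vector
fields on $\P^m$, and this identifies $Y$. The contents are as follows.
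\begin{itemize}
  \item[\S\ref{sec:prelim}] Conventions are fixed, and $II$ and $F_3$ are expressed
  as derivatives of a graph.
  \item[\S\ref{sec:rigidity}] The genericity hypothesis is explained, and earlier
  work is described.
  \item[\S\ref{sec:model}] The adjoint variety is written as a graph, and the theorem
  is stated.
  \item[\S\ref{sec:proof}] The proof is given.
  \item[\S\ref{sec:conclusions}] Some comments on the hypotheses, and a question.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Varieties are complex and irreducible, and all maps are holomorphic. Neighborhoods
are connected, and will be shrunk as needed. Throughout, $m\ge2$, $n=2m-1$, and $V$
is a vector space of dimension $m^2+2m$. The cone over $S\subset\P V$ is
$\widehat S\subset V\setminus\{0\}$. The index ranges are
\[
  1\le\a,\b,\c,\e\le m-1\,,\qquad \bar\a=\a+m-1\,,\qquad 1\le i,j\le m\,,\qquad
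  1\le a,b,c\le n\,.
\]
A bar is only a label; it never denotes conjugation. Primes denote derivatives,
viewed as symmetric multilinear maps, and $O(k)$ stands for terms of degree at least
$k$.

\subsection{The Fubini forms of a graph}\label{sec:graph}
Let $y$ be a smooth point of $Y^n\subset\P V$. A basis $(e_0,e_a,e_\mu)$ of $V$ is
a \emph{first-order adapted frame} at $y$ if $y=[e_0]$ and the $e_0,e_a$ span the
tangent space to $\widehat Y$. Such a frame presents $Y$ near $y$ as a graph
\[
  s\ \longmapsto\ \Big[\,e_0+\sum s^ae_a+\sum h^\mu(s)\,e_\mu\Big]\,,\qquad
  s\in\C^n\,,\quad h=O(2)\,.
\]
The coefficients of the second fundamental form $II$ and the Fubini cubic $F_3$ in
this frame are
\begin{equation}\label{eqn:qr}
  q^\mu_{ab}=\partial_a\partial_bh^\mu(0)\,,\qquad
  r^\mu_{abc}=-\partial_a\partial_b\partial_ch^\mu(0)\,;
\end{equation}
see \cite[Ch.~3]{IL03} or \cite[\S3.1]{LR12}. The common zeros of $II$ and $F_3$ at
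the point with coordinate $s$ form the cone
\[
  \cC_3(s)=\{\xi\in\C^n\,:\,h''(s)(\xi,\xi)=0\,,\ h'''(s)(\xi,\xi,\xi)=0\}\,.
\]
This is the set of tangent vectors to lines osculating to order three, so it does
not depend on the frame.

\section{Griffiths--Harris rigidity}\label{sec:rigidity}

A homogeneous variety $X$ is \emph{rigid to order three} if every $Y$ that has the
same $II$ and $F_3$ as $X$, in some frame over a $3$-general point $y$, is
projectively equivalent to $X$. As in \cite[\S2]{R06}, genericity means that the
frame extends to a family of frames, over a neighborhood of $y$, in which the
coefficients of $II$ and $F_3$ are constant. (Less is needed; see the remark
ending \S\ref{sec:rulings}.)

\subsection{Earlier proofs}
Robles \cite{R06} proved Theorem \ref{thm:main} with moving frames, by normalizing
$F_4$ and showing that $F_5,\dots,F_9$ vanish. Landsberg and Robles \cite{LR12}
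extended it to the adjoint varieties of all simple Lie algebras other than
$\mathfrak{sl}_2$. Building on Hwang and Yamaguchi \cite{HY03}, they introduce
filtered exterior differential systems, reduce rigidity to a statement about
$H^1(\mathfrak g_-,\mathfrak g^\perp)$, and compute this group by Kostant's theorem
\cite{K61}. Type $A$ lies outside their general vanishing result and requires
further arguments, one for $m>2$ and another for $m=2$. The cohomological approach is
developed further in \cite{LR13, DMM21}.

\subsection{Related ideas}
Several ingredients below are known. That third-order agreement forces a contact
structure is shown in \cite{LR12}. Criteria for osculating linear spaces to lie in a
variety are studied in \cite{L99}. For $m=2$, Doubrov and Morimoto \cite{DM23} use a
Cartan connection to show that the model is characterized, within their class of
contact threefolds, by the straightness of both families of asymptotic curves. It is
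classical that a contact manifold with a Legendre foliation is locally a
projectivized cotangent bundle (see \cite{T94} for pairs of such foliations), and
Lemma \ref{lem:proj} is the classical description of projective vector fields. The
use of an extremal dimension count to straighten a foliation is reminiscent of the
linearization of webs of maximal rank \cite{BB38}. What I have not seen elsewhere is
the argument of \S\S\ref{sec:count}--\ref{sec:straight}, which replaces the frame and
cohomology calculations.

\section{The adjoint variety}\label{sec:model}

The adjoint variety $X^n\subset\P(\fsl)$ consists of the matrices of rank one and
trace zero. An open subset is parametrized by the products
\[
  (1,x,\sigma)^{t}\,(\tau,\bx,1)\,,\qquad x,\bx\in\C^{m-1}\,,\quad
  \sigma+\tau+x\cdot\bx=0\,.
\]
Put $z=\sigma-\tau$ and $s=(x,\bx,z)$. In suitable linear coordinates this matrix is
$(1;\,s;\,x\otimes\bx,\,\tau x,\,\sigma\bx,\,\sigma\tau)$. So $X$ is locally the graph of
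\begin{equation}\label{eqn:hX}
  h_X(s)=\Big(x\otimes\bx\,,\ -\half(z+x\cdot\bx)\,x\,,\ \half(z-x\cdot\bx)\,\bx\,,\
  -\tfrac14\big(z^2-(x\cdot\bx)^2\big)\Big)\,.
\end{equation}
Label the four blocks of components by $\mu=\a\b,\ \a0,\ m\a,\ m0$. By
(\ref{eqn:qr}), the nonzero coefficients of $II$ and $F_3$ are, up to symmetry in the
lower indices,
\begin{gather}
  q^{\a\b}_{\c\bar\e}=\d^\a_\c\d^\b_\e\,,\qquad
  q^{\a0}_{\b n}=-\half\d^\a_\b\,,\qquad
  q^{m\a}_{\bar\b n}=\half\d^\a_\b\,,\qquad q^{m0}_{nn}=-\half\,,\label{eqn:F2}\\
  r^{\a0}_{\b\c\bar\e}=\half(\d^\a_\b\d_{\c\e}+\d^\a_\c\d_{\b\e})\,,\qquad
  r^{m\a}_{\b\bar\c\bar\e}=\half(\d^\a_\c\d_{\b\e}+\d^\a_\e\d_{\b\c})\,.\label{eqn:F3}
\end{gather}
These are the coefficients prescribed in \cite{R06}.

\begin{thm}[Robles]\label{thm:main}
Let $m>1$ and let $Y\subset\P V=\P^{m^2+2m-1}$ be an algebraic variety of dimension
$2m-1$. Assume that, in some frame over a $3$-general point $y\in Y$, the nonzero
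coefficients of $II$ and $F_3$ are \eqref{eqn:F2} and \eqref{eqn:F3}. Then a linear
isomorphism $V\to\fsl$ carries $Y$ onto $X$.
\end{thm}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

There are four steps.
\begin{itemize}
  \item In \S\ref{sec:rulings} the hypothesis is converted into three geometric
  properties. It is not used again.
  \item In \S\ref{sec:count} a dimension count turns $V^*$ into a space of vector fields
  on the leaf space of the first ruling.
  \item In \S\ref{sec:straight} these vector fields supply coordinates that straighten
  the second ruling.
  \item In \S\ref{sec:end} they are seen to be the projective vector fields.
\end{itemize}

\subsection{The two rulings}\label{sec:rulings}

\begin{prop}\label{prop:rulings}
A neighborhood $U\subset Y$ of $y$ has the following properties.
\begin{itemize}
  \item[(a)] It carries integrable distributions $E_1,E_2$ whose leaves are open subsets
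  of linear spaces $\P^{m-1}\subset\P V$.
  \item[(b)] The sum $E_1\oplus E_2$ is direct, and is a contact distribution.
  \item[(c)] No nonzero $\lambda\in V^*$ vanishes, together with its first and second
  derivatives along $\widehat U$, at a point of $\widehat U$.
\end{itemize}
\end{prop}

\begin{proof}
In the given frame $Y$ is the graph of $h=h_X+O(4)$. After rescaling the $e_\mu$,
\begin{equation}\label{eqn:h}
  h(s)=\big(x\otimes\bx\,,\ (z+x\cdot\bx)\,x\,,\ (z-x\cdot\bx)\,\bx\,,\ z^2\big)+O(4)\,.
\end{equation}
The quadratic parts of the $m^2$ components are linearly independent. This is (c) at
$y$, and (c) is an open condition.

The cone $\cC_3(0)$ is the union of the $(m-1)$-planes $E_1(0)=\{\bx=0,\,z=0\}$ and
$E_2(0)=\{x=0,\,z=0\}$. As $y$ is $3$-general, they extend to distributions with
$\cC_3(s)=E_1(s)\cup E_2(s)$. By polarization, $h''$ and $h'''$ vanish when all their
arguments lie in $E_1$, or all lie in $E_2$.

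Let $E$ be either distribution, and let $\xi$ be a section of $E$ with $\xi(0)\ne0$.
Then near $s=0$,
\begin{equation}\label{eqn:ker}
  \ker h''(\xi,\cdot\,)=E\,.
\end{equation}
Indeed, the kernel contains $E$, it equals $E$ at $s=0$ by (\ref{eqn:h}), and its
dimension is upper semicontinuous. Differentiating $h''(\xi,\xi)=0$ along a vector
$\eta$ gives
\begin{equation}\label{eqn:diff}
  2\,h''(\xi,\partial_\eta\xi)=-h'''(\xi,\xi,\eta)\,.
\end{equation}
If $\eta\in E$, the right side vanishes, so $\partial_\eta\xi\in E$ by (\ref{eqn:ker}).
Applying this to a basis of sections, we see that $E$ is integrable and is constant
along each leaf. The leaves are therefore open subsets of affine subspaces of $\C^n$.
Since $h''$ vanishes on $E$, the function $h$ is affine on each of them. This proves (a).

Now let $\xi$ and $\eta$ be sections of $E_1$ and $E_2$ with nonzero values $(v,0,0)$
and $(0,w,0)$ at $s=0$. At that point, the second block of (\ref{eqn:diff}) reads
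$2\,dz(\partial_\eta\xi)\,v=-2(v\cdot w)\,v$. With $\xi$ and $\eta$ exchanged, the third
block reads $2\,dz(\partial_\xi\eta)\,w=2(v\cdot w)\,w$. Hence
$dz([\xi,\eta])=2\,v\cdot w$. This pairing is nondegenerate, and $E_1$ and $E_2$ are
integrable, so $E_1\oplus E_2$ is contact at $y$, and hence near $y$.
\end{proof}

\noindent{\it Remark.} In \cite{R06} a $3$-general point is also described as one near
which the discrete invariants of order at most three are constant. That reading is
covered too, since it suffices that $\cC_3(s)$ remain a union of two distinct
$(m-1)$-planes. To see that these planes vary holomorphically, regard
$E\mapsto h''(s)|_{S^2E}$ as a section of a vector bundle on the Grassmannian. For
$s=0$ its zeros are $E_1(0)$ and $E_2(0)$, and its derivative at each is injective, by
(\ref{eqn:ker}) at $s=0$. By compactness and the implicit function theorem, for small
$s$ every zero is one of two planes that depend holomorphically on $s$.

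\subsection{A dimension count along one leaf}\label{sec:count}

Let $\pi:U\to B$ be the local quotient by the leaves of $E_1$. Choose coordinates
$u=(u^1,\dots,u^m)$ on $B$ centered at $\pi(y)$, and write $L_u=\pi^{-1}(u)$. Pick a
basis $f^1(u),\dots,f^m(u)$ of the span of $\widehat L_u$, holomorphic in $u$, and set
\[
  f(u,p)=\sum p_i\,f^i(u)\,.
\]
Then $f$ identifies $\widehat U$ with $B\times\Omega$, where $\Omega$ is a connected
open cone of nonzero vectors $p$. (We shrink $U$ to restore this product form after
any change of coordinates.) Each $\lambda\in V^*$ becomes a function $\lambda(u,p)$
that is linear in $p$.

At the point $(u,[p])$, the distribution $E_2$ projects onto a hyperplane
$H(u,p)\subset T_uB=\C^m$. If $H$ is the kernel of $\theta=\sum\theta_i\,du^i$,
normalized so that, say, $\theta_m=1$, then $\theta$ is a contact form on $U$. Since
$\theta\wedge(d\theta)^{m-1}$ is a nonzero multiple of
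$du^1\wedge\dots\wedge du^m\wedge d\theta_1\wedge\dots\wedge d\theta_{m-1}$, property
(b) says that
\begin{equation}\label{eqn:contact}
  [p]\mapsto H(u,p)\quad\hbox{is a local biholomorphism from $L_u$ to $\P\,T^*_uB$.}
\end{equation}

Let $D$ be the union of the $E_2$-leaves that meet $L_0$. Because $E_1\cap E_2=0$,
it is a smooth hypersurface of $U$ near $y$.

\begin{lem}\label{lem:count}
There is a nondegenerate bilinear form $b$ such that $H(0,p)=\ker b(\,\cdot\,,p)$.
Moreover, there are $\d,\nu^1,\dots,\nu^m\in V^*$ that vanish on $D$ and have
expansions in $u$ of the form
\[
  \d=b(u,p)+O(2)\,,\qquad \nu^i=u^i\,b(u,p)+O(3)\,.
\]
\end{lem}

\begin{proof}
Expand $\lambda\in V^*$ as $\lambda_0+\lambda_1+\lambda_2+\cdots$, where $\lambda_k$ is
a polynomial of bidegree $(k,1)$ in $(u,p)$. Put
\[
  K_1=\{\lambda\,:\,\lambda_0=0\}\,,\qquad K_2=\{\lambda\,:\,\lambda_0=\lambda_1=0\}\,.
\]
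There are $m$ coefficients in $\lambda_0$ and $m^2$ in $\lambda_1$, while
$\dim V^*=m^2+2m$. Thus
\begin{equation}\label{eqn:dims}
  \dim K_1\ge m^2+m\,,\qquad \dim K_2\ge m\,.
\end{equation}
By (c), the map $\lambda\mapsto\lambda_2$ is injective on $K_2$.

Let $M$ be the $E_2$-leaf through $(0,[p])$. Since $M$ is linear, a linear form that
vanishes on the tangent space to $\widehat M$ at $(0,p)$ vanishes on $M$. This applies
to every $\lambda\in K_2$, so $K_2$ vanishes on $D$. Given $v\in H(0,p)$, take a curve
$(u(t),p(t))$ in $\widehat M$ through $(0,p)$ with $u'(0)=v$. Along it
$0=\lambda=t^2\lambda_2(v,p)+O(t^3)$. Hence, for all $\lambda\in K_2$, the polynomial
$\lambda_2$ vanishes on
\[
  \Sigma=\{(v,p)\in\C^m\times\Omega\,:\,v\in H(0,p)\}\,.
\]

Now $\Sigma$ is a connected complex manifold of codimension one, and some $\lambda_2$
is nonzero. So the Zariski closure of $\Sigma$ is an irreducible hypersurface, and its
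irreducible equation $b$ divides every such $\lambda_2$. As a factor of a polynomial of
bidegree $(2,1)$, $b$ is bihomogeneous of bidegree at most $(2,1)$. It involves both $v$
and $p$, since both projections of $\Sigma$ have interior points (for the projection to
$v$, use (\ref{eqn:contact})). Its bidegree is not $(2,1)$, since the $\lambda_2$ span a
space of dimension at least $m\ge2$. \emph{Therefore $b$ is bilinear.} Where it is
nonzero on $\Omega$, the linear map $p\mapsto b(\,\cdot\,,p)$ induces the local
biholomorphism (\ref{eqn:contact}). So $b$ is nondegenerate, and
$H(0,p)=\ker b(\,\cdot\,,p)$.

The multiples of $b$ of bidegree $(2,1)$ form the $m$-dimensional space spanned by the
$u^ib$. By (\ref{eqn:dims}), $\lambda\mapsto\lambda_2$ maps $K_2$ isomorphically onto
this space, which gives the $\nu^i$. It also follows that $\dim K_1/K_2\ge m^2$, so
every bilinear form is $\lambda_1$ for some $\lambda\in K_1$. Choose $\d\in K_1$ with
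$\d_1=b$. At $(0,p)$ the differential $d\d=b(du,p)$ vanishes on the tangent space to
$\widehat M$. So $\d$ vanishes on each such $M$, that is, on $D$.
\end{proof}

The lemma applies equally to every leaf $L_u$, so each map (\ref{eqn:contact}) is the
restriction of a projective isomorphism. This isomorphism is determined by its values
at $m+1$ points in general position. Hence it depends holomorphically on $u$, and lifts
locally to $\mathrm{GL}_m\C$. After changing the basis $f^i(u)$ we may therefore regard
$p$ as the covector $\sum p_i\,du^i$, in such a way that
\begin{equation}\label{eqn:H}
  H(u,p)=\ker p\,.
\end{equation}
Now $f$ is a fiberwise linear map $T^*B\to V$, and each $\lambda\in V^*$ determines a
vector field $Z_\lambda$ on $B$ by
\[
  \lambda(u,p)=p\big(Z_\lambda(u)\big)\,.
\]
The map $\lambda\mapsto Z_\lambda$ is injective by (c). Equation (\ref{eqn:H}) is
preserved if we change coordinates on $B$ (transforming $p$ as a covector), or multiply
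$f$ by a nowhere vanishing function on $B$. In Lemma \ref{lem:count} we may now take
$b(u,p)=p(u)=\sum p_iu^i$. With $R=\sum u^i\,\partial/\partial u^i$, it gives
\begin{equation}\label{eqn:Z}
  Z_\d=R+O(2)\,,\qquad Z_{\nu^i}=u^iR+O(3)\,.
\end{equation}

\subsection{Straightening the second ruling}\label{sec:straight}

The differential of $\d$ is nonzero at $y$, so we may assume that $\d$ is a reduced
equation for $D$ in $U$. The following observation will be used repeatedly. Let
$\Omega^\perp$ be the set of nonzero $v\in\C^m$ annihilated by some $p\in\Omega$. It is
an open cone, and is nonempty because $m\ge2$. For $v\in\Omega^\perp$, the covectors in
$\Omega$ that annihilate $v$ form a nonempty open subset of the hyperplane $v^\perp$.
Consequently,
\begin{equation}\label{eqn:par}
  \hbox{if $v\in\Omega^\perp$, and every $p\in\Omega$ with $p(v)=0$ has $p(w)=0$,
  then $w\in\C v$.}
\end{equation}

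\begin{lem}\label{lem:div}
If $Z$ is a vector field on $B$ such that $p(Z)$ vanishes on $D$, then $Z=g\,Z_\d$ for
some holomorphic function $g$ on $B$.
\end{lem}

\begin{proof}
The quotient $g=p(Z)/p(Z_\d)$ is holomorphic on $U$; we must show that it does not
depend on $p$. By (\ref{eqn:Z}), the map $Z_\d:B\to\C^m$ is a local biholomorphism
fixing $0$. So $Z_\d(u)\in\Omega^\perp$ for all $u$ in a nonempty open set. For these
$u$, (\ref{eqn:par}) gives $Z(u)\in\C\,Z_\d(u)$. Thus $\partial g/\partial p$ vanishes on
a nonempty open set, and hence identically.
\end{proof}

In particular $Z_{\nu^i}=g^iZ_\d$, and $g^i=u^i+O(2)$ by (\ref{eqn:Z}). Take the $g^i$
as new coordinates on $B$, and call them $u^i$ again. Then (\ref{eqn:Z}) still holds, and
now $\nu^i=u^i\d$ exactly.

Let $M$ be an $E_2$-leaf not contained in $D$. The span of $\widehat M$ has dimension
$m$, so the $m+1$ linear forms $\d,\nu^1,\dots,\nu^m$ satisfy a nontrivial linear
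relation on it. Dividing this relation by $\d$ shows that the hypersurface $\pi(M)$
lies in an affine hyperplane. By (\ref{eqn:H}), its tangent spaces are the $\ker p$, so
$[p]$ is constant on $M$. Thus $d[p]$ vanishes on $E_2$ away from $D$, and by continuity
everywhere. We conclude that the leaves of $E_2$ are the sets
\begin{equation}\label{eqn:leaves}
  \{\,[f(u,p)]\,:\,p(u)=c\,\}\,,\qquad\hbox{with $p$ and $c$ fixed.}
\end{equation}
It follows that $D=\{p(u)=0\}$. Since $p(u)=p(R)$, Lemma \ref{lem:div} gives
$R=g\,Z_\d$, where $g(0)=1$ by (\ref{eqn:Z}). Replacing $f$ by $gf$, we arrive at
\begin{equation}\label{eqn:exact}
  \d=p(u)\,,\qquad \nu^i=u^i\,p(u)\,.
\end{equation}

\subsection{Projective vector fields}\label{sec:end}

Consider a leaf (\ref{eqn:leaves}) with $c\ne0$, and let $S\subset V$ be its
$m$-dimensional span. By (\ref{eqn:exact}), the linear map
$(\d,\nu^1,\dots,\nu^m):S\to\C^{m+1}$ sends $f(u,p)$ to $c\,(1,u)$. These vectors span
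an $m$-dimensional space, so the map is injective. Hence $f(u,p)$ is an affine function
of $u$ on the hyperplane $p(u)=c$. For every $Z=Z_\lambda$ this means that
\[
  p\big(Z''(u)(v,v)\big)=0\qquad\hbox{whenever $p\in\Omega$ and $p(v)=0$,}
\]
at first for $p(u)\ne0$, and then for all $u$ by continuity. By (\ref{eqn:par}),
\begin{equation}\label{eqn:proj}
  Z''(u)(v,v)\wedge v=0
\end{equation}
for all $v\in\Omega^\perp$. As this equation is polynomial in $v$, it holds for all
$v\in\C^m$.

\begin{lem}\label{lem:proj}
For $m\ge2$, every solution of \eqref{eqn:proj} has the form
$Z(u)=v_0+Au+\ell(u)\,u$, with $v_0\in\C^m$, $A\in\mathfrak{gl}_m$ and $\ell$ a linear
form.
\end{lem}

\begin{proof}
Differentiating (\ref{eqn:proj}) in $u$ gives $Z'''(v,v,w)\wedge v=0$ for all $v,w$. In
particular $Z'''(v,v,v)\wedge v=0$. Differentiating the latter in $v$ gives
\[
  3\,Z'''(v,v,w)\wedge v+Z'''(v,v,v)\wedge w=0\,.
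\]
So $Z'''(v,v,v)\wedge w=0$ for all $w$, and $Z'''=0$ because $m\ge2$. The quadratic
part $Q$ of $Z$ satisfies $u^1Q^j=u^jQ^1$ by (\ref{eqn:proj}). Hence $u^1$ divides $Q^1$,
and $Q=\ell(u)\,u$ with $\ell=Q^1/u^1$.
\end{proof}

The vector fields in Lemma \ref{lem:proj} form a space of dimension
$m+m^2+m=\dim V^*$, so they are exactly the $Z_\lambda$. In other words, the components
of $f$ form a basis for the span of the functions $p_i$, $u^jp_i$ and $u^jp(u)$. The
same space is spanned by the entries of the matrix
\[
  \Phi(u,p)=\begin{pmatrix}1\\ u\end{pmatrix}\begin{pmatrix}-p(u)&p\end{pmatrix}
  =\begin{pmatrix}-p(u)&p_i\\ -u^jp(u)&u^jp_i\end{pmatrix}\ \in\ \fsl\,.
\]
Since $\dim\fsl=\dim V$, there is a linear isomorphism $T:V\to\fsl$ with
$T\circ f=\Phi$. The matrix $\Phi$ has rank one, so $T(U)\subset X$. Finally, $T(Y)$ and
$X$ are irreducible varieties of the same dimension, so $T(Y)=X$. This proves Theorem
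\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:conclusions}

Algebraicity was needed only in the last sentence of the proof. What
\S\S\ref{sec:count}--\ref{sec:end} show is that a germ of complex submanifold of
$\P^{m^2+2m-1}$ satisfying (a), (b) and (c) is projectively equivalent to a germ of $X$.
The Fubini cubic serves two purposes.
\begin{itemize}
  \item It makes the leaves linear. For $m=2$, second-order agreement together with a
  contact structure does not give rigidity \cite{LR12}.
  \item It makes $E_1\oplus E_2$ a contact distribution. The graph of the quadratic part
  of (\ref{eqn:hX}) satisfies (a) and (c), but there $E_1\oplus E_2=\ker dz$ is
  integrable.
\end{itemize}

The argument depends on the fact that the lines through a point of $X$ fill out two
linear spaces, which is special to type $A$. It would be interesting to know whether a
dimension count along a single line could similarly replace the cohomology calculation
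of \cite{LR12} for the other adjoint varieties that contain lines.

\end{document}
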